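# GEONEUTRINO ANALYSIS WITHOUT REACTOR INPUT: ESTIMATORS AND OPTIMAL ERRORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uranium and Thorium geoneutrino rates are currently extracted with a model of the reactor background. We show that, if the reactors vary in time, the energies and times of the events can replace this model. No reactor spectra, baselines, power records or oscillation parameters are needed. For an arbitrary background we give an unbinned estimator with a finite-sample error bound, and prove that the order of the bound is optimal. For a finite but unknown number of background components we find the least asymptotic variance, and an estimator that attains it. We also bound the value of the power records: for one dominant reactor component, doing without them raises the error by at most about 17%.

## 1 Introduction

The decay chains of $^{238}$U and $^{232}$Th supply most of the radiogenic heat of the Earth. Their antineutrinos (geoneutrinos) probe these elements at depths that cannot be sampled, and have now been measured in KamLAND [1], Borexino [2], SNO+ [3] and JUNO [4]. In each detector they must be separated from reactor antineutrinos, which induce the same reaction at the same energies.

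In 2004, Fogli, Lisi, Palazzo and Rotunno [5] found that an unbinned likelihood constrains the U and Th rates in KamLAND better than a binned fit. They also noted that reactor variations help to isolate the steady geoneutrino flux. They asked for the energy and time of every event, and for the history of every reactor. The energy–time likelihood was developed in [6] and adopted by KamLAND [1], and it remains the most complete treatment. It requires emitted spectra, baselines, oscillation parameters and operation records. The analyses in [2–4] also use a modelled reactor spectrum. Input errors that a fit cannot absorb may produce a bias that does not decrease with exposure.

In this work we remove the reactor input altogether. We determine when the event list alone fixes the U and Th rates, how accurately it does so, and what the power records would add.

Several ideas are borrowed. Extrapolation to zero reactor power is a standard technique when the power is known [7], and the role of high-energy events in fixing the reactor background is stressed in [8]. Background cancellation by event weights underlies sWeights and their extensions [9]. Weights that cancel hidden factors, and the product form of their bias, appear in statistics as bridge functions [10] and in panel data methods [11]. Our penalized fit is related to [12], and our sample splitting to [13]. To our knowledge, the reactor-free geoneutrino analysis and Results 1–3 below are new.

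## 2 Minimal input for data analysis

We rescale the measured energy $E$ to $[0,1]$. The time $t\in[0,1]$ is the fraction of the total exposure $n$ accumulated so far, and the detector response is assumed stable. The $N$ events $(E_i,t_i)$ form a Poisson process of intensity $n\lambda$, with

$$\lambda(E,t)=\theta\cdot g(E)+b(E,t)+R(E,t).\tag{1}$$

Here $\theta=(\theta_{\rm U},\theta_{\rm Th})$ contains the geoneutrino rates, and $g=(g_{\rm U},g_{\rm Th})$ contains their known, linearly independent spectra. These spectra are confined to a window $W=[0,E_0]$ and vanish in $H=(E_0,1]$. The term $b$ is the independently measured background. The term $R$ is unknown: it includes the reactors and any other unmodelled source. We write $\langle f\rangle=\iint f\,dE\,dt$.

We estimate $\theta_c=c\cdot\theta$ for a given $c\neq0$. Besides the separate and total rates, this covers the comparison of Th/U with the chondritic value 3.8 proposed in [5]. Since $\theta_{\rm Th}/\theta_{\rm U}=0.0696\,{\rm Th/U}$ [14], that test corresponds to $c\simeq(-0.26,1)$.

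Any such analysis has two intrinsic limitations. Consider a background

$$R(E,t)=\sum_{r=1}^m s_r(E)\,p_r(t),\tag{2}$$

with $m$ minimal. Each reactor and fuel isotope contributes at most one term. Let $S$ be the span of the spectra $s_r$, and $P$ the span of the histories $p_r$. The two conditions are:

- **(a)** the constant function is not in $P$;
- **(b)** no nonzero combination $\gamma\cdot g$ is in $S$.

Both are necessary, even if $m$ is known. The replacement $\theta\to\theta+\gamma$, $R\to R-\gamma\cdot g$ leaves $\lambda$ unchanged. It does not increase $m$ if $1\in P$, or if $\gamma\cdot g\in S$. We allow $s_r$ and $p_r$ of either sign. If they are positive and bounded away from zero, they remain positive for small $\gamma$.

Condition (b) is natural for reactors. Suppose that the resolution is ideal and that all reactors emit one spectrum, positive in $H$. An element of $S$ is then this detected spectrum times a combination of survival probabilities, which is analytic in $E$. If it vanishes in $H$, it vanishes everywhere. Thus (b) holds for all baselines and oscillation parameters.

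We now show that (a) and (b) are also sufficient. A realistic background has many components, most too weak to resolve, so we first treat an arbitrary integrable $R$.

We use weights $f(x)=\nu_f([x,1])$, where $\nu_f$ is a finite signed measure on $[0,1]$. Let $\|f\|$ be the total mass of $|\nu_f|$, that is, $|f(1)|$ plus the total variation of $f$. Step functions are taken left-continuous. Let $\Psi$ be the set of energy weights with $\int\psi g\,dE=c$, and $\Phi$ the set of time weights with $\int\varphi\,dt=1$. The background that they let through is measured by

$$\epsilon_1(\psi)=\sup_t\Big|\int_0^t\!dt'\!\int\! dE\,\psi R\Big|,\qquad \epsilon_2(\varphi)=\sup_E\Big|\int_0^E\!dE'\!\int\! dt\,\varphi R\Big|.$$

For $\tau>0$, define

$$A_\tau=\inf_{\psi\in\Psi}\Big[\|\psi\|+\frac{\epsilon_1(\psi)}{\tau}\Big],\qquad B_\tau=\inf_{\varphi\in\Phi}\Big[\|\varphi\|+\frac{\epsilon_2(\varphi)}{\tau}\Big].\tag{3}$$

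These numbers measure how hard it is to cancel $R$ in energy and in time. The estimator does not use them.

The estimator looks for an energy weight that makes the event rate steady. Set

$$Y_\psi(t)=\frac1n\sum_{t_i\le t}\psi(E_i)-\int_0^t\!dt'\!\int\! dE\,\psi b,$$

$$L(\vartheta,\psi)=\sup_t|Y_\psi(t)-\vartheta t|+\tau\|\psi\|,\qquad \tau=\frac{\sqrt{2N\ell}+4\ell}{n},\qquad \ell=\ln\frac{2e}{\alpha},\tag{4}$$

where $1-\alpha$ is the confidence level. The function $L$ is convex. Let $(\hat\theta_c,\hat\psi)\in\mathbb R\times\Psi$ be any pair for which $L$ is within a factor $3/2$ of its infimum.

**Result 1.** *(i) For every $R$ and every exposure, with probability at least $1-\alpha$,*

$$|\hat\theta_c-\theta_c|\le3\,\tau A_\tau B_\tau.\tag{5}$$

*In particular, if $A_\tau\le A$, $B_\tau\le B$ and the total rate is bounded, the error is $O(AB/\sqrt n)$, whatever the number of reactors.*

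*(ii) This order cannot be improved. Take $c_{\rm U}=1$ (Th is symmetric) and $b=0$, and fix $\psi_0\in\Psi$ vanishing in $H$. Let $A\ge\max(8,2\|\psi_0\|)$, $B\ge24$ and $n\ge(AB/96)^2$. There are two models, with total rates bounded independently of $A$ and $B$, and with $A_\tau\le A$, $B_\tau\le B$ for all $\tau$. In one of them, any given estimator errs by at least $AB/(384\sqrt n)$ with probability at least $3/8$.*

*Proof of (i).* First we bound the noise. Let $M(E,t)$ be the number of events in $[0,E]\times[0,t]$ minus its mean, and let $\mu=n\langle\lambda\rangle$. This is a martingale in each variable. We use Cairoli's argument of applying Doob's inequalities twice [15].

For real $\zeta$, the process $X_t=\sup_Ee^{\zeta M(E,t)}$ is a submartingale, so

$$\Pr\big(\sup_tX_t\ge e^{|\zeta|x}\big)\le e^{-|\zeta|x}\,\mathbb EX_1 .$$

Doob's $L^q$ inequality for $e^{\zeta M(E,1)/q}$ gives $\mathbb EX_1\le[q/(q-1)]^q\,\mathbb Ee^{\zeta M(1,1)}$. Letting $q\to\infty$, we get $\mathbb EX_1\le e\cdot\exp[\mu(e^\zeta-1-\zeta)]$. The usual Bernstein optimization, for both signs of $\zeta$, yields

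$$\Pr(\sup|M|\ge x)\le2e\,\exp\Big[-\frac{x^2}{2\mu+2x/3}\Big].$$

Thus $\sup|M|\le x=\sqrt{2\mu\ell}+2\ell/3$ with probability at least $1-\alpha$. On this event $\mu-N\le x$, which implies $\sqrt\mu\le\sqrt N+2\sqrt\ell$. Hence $\sup|M|\le n\tau$.

The rest of the argument is deterministic. For all $\psi\in\Psi$ simultaneously,

$$Y_\psi(t)=\theta_ct+\int_0^t\!dt'\!\int\! dE\,\psi R+Z_\psi(t),\tag{6}$$

where $Z_\psi(t)=n^{-1}\int M(E,t)\,d\nu_\psi(E)$ obeys $|Z_\psi|\le\tau\|\psi\|$. Therefore $L(\theta_c,\psi)\le\epsilon_1(\psi)+2\tau\|\psi\|$, and the attained value satisfies $\hat L\le3\tau A_\tau$.

Now take $\psi=\hat\psi$ in (6), subtract $\hat\theta_ct$, and integrate against $d\nu_\varphi(t)$ for any $\varphi\in\Phi$. Since $\int t\,d\nu_\varphi=\int\varphi\,dt=1$,

$$|\hat\theta_c-\theta_c|\le\|\varphi\|\Big(\sup_t|Y_{\hat\psi}-\hat\theta_ct|+\tau\|\hat\psi\|\Big)+|\langle\hat\psi\varphi R\rangle| .$$

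The bracket is $\hat L$. The last term is at most $\|\hat\psi\|\epsilon_2(\varphi)\le\hat L\epsilon_2(\varphi)/\tau$. Taking the infimum over $\varphi$ gives $|\hat\theta_c-\theta_c|\le B_\tau\hat L$, and (5) follows. ∎

*Proof of (ii).* Split $H$ into a lower half $H_1$ and an upper half $H_2$, and put $f_\pm=1_{H_1}/|H_1|\pm1_{H_2}/|H_2|$. On the four quarters of the time interval, let $\sigma_1=(1,-1,-1,1)$ and $\sigma_2=(1,1,-1,-1)$. Set $a=4/A$ and $\beta=6/B$.

For $0\le\delta\le1/2$ and $z=1-\delta$, increase a fixed $\theta_{\rm U}$ by $\delta$ and take

$$R_\delta=f_+\,(4+2\sigma_1)+\Big(g_{\rm U}+\frac az f_-\Big)(z+\beta\sigma_2).$$

Moving $f_+(z+\beta\sigma_2)$ from the first term to the second shows that this is a sum of two components with nonnegative spectra and histories. It is cancelled exactly by each of the weights

$$\psi=\psi_0-\frac z{2a}(1_{H_1}-1_{H_2}),\qquad\varphi=1-2\sigma_1-\frac z\beta\sigma_2 .$$

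Their norms satisfy $\|\psi\|\le\|\psi_0\|+2/a\le A$ and $\|\varphi\|\le11+3/\beta\le B$.

The change in the U rate cancels in $W$, leaving $\lambda_\delta-\lambda_0=(a\beta\delta/z)f_-\sigma_2$. Since $\lambda_0\ge f_+$ in $H$, the Kullback–Leibler divergence of the two processes is at most

$$n\big\langle(\lambda_\delta-\lambda_0)^2/\lambda_0\big\rangle\le8na^2\beta^2\delta^2 .$$

For $\delta=AB/(192\sqrt n)$ this bound is $1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$. Every test between the two models therefore fails with probability at least $3/8$ in one of them. An estimator with error below $\delta/2$ identifies the right model, which proves the claim. ∎

Four consequences are worth noting.

1. Under (a) and (b), there are step functions $\psi\in\Psi$ and $\varphi\in\Phi$ that cancel (2) exactly. Indeed, the moments of step functions against linearly independent functions can be prescribed freely. Then $A_\tau$ and $B_\tau$ are bounded, so **(a) and (b) are necessary and sufficient** for recovering both rates.

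2. Weak components are harmless. If exact weights of norms $A,B$ exist, adding any $R'$ with $\langle|R'|\rangle\le\tau$ leaves $A_\tau\le2A$ and $B_\tau\le2B$.

3. A confidence interval needs only an upper limit $A$ on the norm of some exactly cancelling $\psi$. Collect all $\vartheta$ for which some $\psi\in\Psi$ has $\|\psi\|\le A$ and $\sup_t|Y_\psi-\vartheta t|\le\tau A$. On the event used above, this interval contains $\theta_c$ and lies within $2\tau AB_\tau$ of it.

4. The geoneutrino spectrum may also be unknown. To estimate its integral against a given weight in $W$, let $\Psi$ contain all $\psi$ that equal this weight in $W$. The proof of (i) is unchanged.

## 3 Optimal weights for KamLAND data analysis

The constants in Result 1 are conservative. In this section we find the exact optimal error for a background of the form (2) satisfying (a) and (b). We assume that $g,b,s_r,p_r$ are bounded and that $\lambda$ is bounded away from zero. No smoothness is assumed, so abrupt shutdowns and spectral fine structure are allowed.

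Let $\mathcal W$ be the space of square-integrable event weights $w(E,t)$ such that, for all $r$,

$$\int ws_r\,dE=0\ \ \text{for almost every }t,\qquad\int wp_r\,dt=0\ \ \text{for almost every }E.\tag{7}$$

It is the range of the orthogonal projection $T=(1-\Pi_S)\otimes(1-\Pi_P)$, where $\Pi$ denotes projection on a subspace. Call $w\in\mathcal W$ admissible if $\langle wg\rangle=c$. Such weights exist for every $c$, by (a) and (b). Define

$$V=\min\{\langle w^2\lambda\rangle:\ w\text{ admissible}\},\tag{8}$$

and let $w_*$ be the unique minimizer. It is a projection on a closed affine space, so every admissible $w$ satisfies

$$\langle w^2\lambda\rangle=V+\langle(w-w_*)^2\lambda\rangle.\tag{9}$$

Either condition in (7) would cancel $R$. The reason for imposing both is the following identity. If $w$ satisfies (7) for approximate functions $s_r^0$ and $p_r^0$, then

$$\langle wR\rangle=\sum_r\big\langle w\,(s_r-s_r^0)(p_r-p_r^0)\big\rangle.\tag{10}$$

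The bias is thus of second order, and rough estimates from the events themselves will suffice.

As usual, an estimator is called regular if its limiting error distribution is unaffected by changes of order $n^{-1/2}$ in the model.

**Result 2.** *There is a regular estimator, using only the event list, $n$, $g$ and $b$, for which $\sqrt n(\hat\theta_c-\theta_c)$ converges in distribution to a centred Gaussian of variance $V$. No regular estimator has a limiting distribution of smaller variance, even if $m$ is known.*

*Proof of the lower bound.* By minimality, $w_*\lambda$ is orthogonal to every $w\in\mathcal W$ with $\langle wg\rangle=0$. Since $\mathcal W^\perp=S\otimes L^2+L^2\otimes P$, we can write

$$w_*\lambda=\gamma\cdot g+\sum_r(\xi_rp_r+s_r\eta_r),$$

with square-integrable $\xi_r(E)$ and $\eta_r(t)$. Multiplying by $w_*$ and integrating gives $c\cdot\gamma=V$.

Approximate $\xi_r,\eta_r$ in $L^2$ by bounded functions $\xi'_r,\eta'_r$, and consider the family

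$$\theta+x\gamma,\qquad s_r+x\xi'_r,\qquad p_r+x\eta'_r .$$

For small $x$ it satisfies all our assumptions, and $d\theta_c/dx=V$. Its Fisher information at $x=0$ is $nI$, with $I=\langle(\partial_x\lambda)^2/\lambda\rangle$. As the approximation improves, $\partial_x\lambda\to w_*\lambda$ in $L^2$, so $I\to V$. By the Hájek convolution theorem [16, Theorem 8.8], a regular estimator has limiting variance at least $(d\theta_c/dx)^2/I$. This tends to $V$.

*Construction of the estimator.* Divide each axis into $K$ equal intervals, where $K$ is the power of two with $n^{1/8}\le K<2n^{1/8}$. A bar denotes averaging over these intervals or cells. Assign each event to a pilot sample with probability $n^{-1/8}$. The pilot and the remainder are independent Poisson processes, with exposures $n_0=n^{7/8}$ and $n_1=n-n_0$. Let $\tilde\lambda$ be the pilot histogram, normalized to estimate $\lambda$. Then:

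1. Subtract from $\tilde\lambda-\bar b$ its time average. Let $\hat S$ be spanned by the energy singular functions of the result with singular values above $n^{-1/4}$. Singular values refer to kernels on $L^2[0,1]$.
2. Project $\tilde\lambda-\bar b$ in energy, orthogonally to $\bar g_{\rm U}$ and $\bar g_{\rm Th}$. Let $\hat P$ be spanned by the time singular functions of the result above the same threshold.
3. Put $\hat T=(1-\Pi_{\hat S})\otimes(1-\Pi_{\hat P})$. Let $\hat w$ minimize $\langle w^2\tilde\lambda\rangle$ among cell-constant weights with $\hat Tw=w$ and $\langle wg\rangle=c$. Set $\hat w=0$ if there is no unique solution.

The estimator is

$$\hat\theta_c=\frac1{n_1}\sum_{i\notin\text{pilot}}\hat w(E_i,t_i)-\langle\hat wb\rangle.\tag{11}$$

*Proof of attainment.* Orders and limits below are in probability. Poisson statistics give $\mathbb E\|\tilde\lambda-\bar\lambda\|_2^2=K^2\langle\lambda\rangle/n_0$. Hence

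$$\|\tilde\lambda-\bar\lambda\|_2=O(n^{-5/16}),\qquad\|\tilde\lambda-\bar\lambda\|_\infty\le K\|\tilde\lambda-\bar\lambda\|_2\to0.\tag{12}$$

Without noise, the kernels in steps 1 and 2 would be

$$\sum_r\bar s_r\Big(\bar p_r-\int p_r\,dt\Big)\qquad\text{and}\qquad\sum_r(\bar Q\bar s_r)\,\bar p_r,$$

where $\bar Q$ is the projection used in step 2. They have rank at most $m$. Cell averages converge in $L^2$, so both kernels converge, and their limits have rank exactly $m$ by (a) and (b), respectively. Their $m$-th singular values therefore stay above some $\sigma>0$. The energy space of the first is $\bar S={\rm span}\{\bar s_r\}$, and the time space of the second is $\bar P={\rm span}\{\bar p_r\}$.

By the theorems of Weyl and Wedin [17], a perturbation of norm $\Delta\le\sigma/2$ moves each singular value by at most $\Delta$. It moves the projections on the leading $m$ singular functions by at most $2\Delta/\sigma$. The threshold thus selects exactly $m$ functions with probability tending to one, and

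$$\|\Pi_{\hat S}-\Pi_{\bar S}\|+\|\Pi_{\hat P}-\Pi_{\bar P}\|=O(n^{-5/16}).\tag{13}$$

In particular, $\hat T\to T$ in operator norm.

Next we show that $\hat w\to w_*$. Choose $w_1,w_2\in\mathcal W$ with $\langle w_1g\rangle=(1,0)$ and $\langle w_2g\rangle=(0,1)$. The cell-constant functions $\hat T\bar w_*$ and $\hat T\bar w_j$ converge in $L^2$ to $w_*$ and $w_j$. Adding vanishing multiples of $\hat T\bar w_j$ to $\hat T\bar w_*$ gives a weight allowed in step 3 that converges to $w_*$. By (12), $\langle w^2\tilde\lambda\rangle/\langle w^2\lambda\rangle\to1$ uniformly over nonzero cell-constant weights. Therefore

$$\langle\hat w^2\lambda\rangle\le V+o(1).$$

It follows that $\hat w$ is bounded in $L^2$, and so $T\hat w-\hat w=(T-\hat T)\hat w\to0$. Correcting $T\hat w$ by vanishing multiples of $w_1,w_2$ gives an admissible weight at distance $o(1)$ from $\hat w$. Equation (9) now forces $\hat w\to w_*$ in $L^2$.

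Given the pilot, (11) has mean $\theta_c+\langle\hat wR\rangle$. Since $\hat w$ is cell-constant, $\langle\hat wR\rangle=\langle\hat w\bar R\rangle$. Apply (10) to $\bar R$, with $s_r^0=\Pi_{\hat S}\bar s_r$ and $p_r^0=\Pi_{\hat P}\bar p_r$. By (13), the bias is $O(n^{-5/8})$, which is negligible compared with $n^{-1/2}$. The grid itself introduces no bias.

Replacing $\hat w$ by $w_*$ changes the centred sum by a term of conditional variance $\langle(\hat w-w_*)^2\lambda\rangle/n_1=o(1/n)$. Restoring the pilot events changes it by $o(n^{-1/2})$, because $n_0/n\to0$. Thus

$$\hat\theta_c-\theta_c=\frac1n\sum_iw_*(E_i,t_i)-\langle w_*\lambda\rangle+o(n^{-1/2}).$$

The central limit theorem gives the stated Gaussian. Along any smooth family of models, (7) implies $\langle w_*\partial_x\lambda\rangle=d\theta_c/dx$. Regularity then follows from Le Cam's third lemma [16, Section 6.2]. ∎

The proof also shows that $\langle\hat w^2\tilde\lambda\rangle\to V$, so the error bar is obtained from the same data.

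Both observations of [5] now have exact counterparts. A fixed energy–time binning restricts (8) to cell-constant weights, and (9) gives the resulting loss in variance. With a single time bin and a nonzero mean reactor signal, no admissible weight exists. In a reactor-free analysis, time tags are therefore indispensable.

We finally ask what the reactor histories would add. If the $p_r$ are supplied while the spectra stay free, the lower-bound proof applies with $\eta_r=0$. The bound becomes $V_{\rm hist}$, defined by (8) with only the second condition in (7).

Suppose that the $s_r$ are linearly independent in $H$. Choose square-integrable functions $k_r$ on $H$ with $\int_Hk_rs_q\,dE=\delta_{rq}$, and define the matrices

$$\Gamma_{rq}(t)=\int_Hk_rk_q\,\lambda\,dE,\qquad G_{rq}(t)=\int_W\frac{s_rs_q}{\lambda}\,dE .$$

Let $\kappa$ be the supremum over $t$ of the largest eigenvalue of $\Gamma^{1/2}G\,\Gamma^{1/2}$.

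**Result 3.** *One has*

$$V_{\rm hist}\le V\le(1+\kappa)\,V_{\rm hist}.\tag{14}$$

*For one positive reactor component and no other background in $H$, one can take $\kappa=s_W/s_H$, the ratio of reactor events in $W$ and in $H$. This constant is sharp, and does not depend on the history.*

*Proof.* The first inequality holds because $V$ has more constraints. The minimizer $w$ for $V_{\rm hist}$ vanishes in $H$, since $g$ does. Put $y_r(t)=\int_Wws_r\,dE$, and redefine $w$ in $H$ as $-\sum_rk_r(E)y_r(t)$. The first condition in (7) now holds by construction. The second still holds, because each $y_r$ is orthogonal to $P$.

The added variance is $\int y^{\sf T}\Gamma y\,dt$. At each time, the Cauchy–Schwarz inequality gives

$$y^{\sf T}\Gamma y=\max_{|v|=1}\Big(\int_Ww\;v^{\sf T}\Gamma^{1/2}s\,dE\Big)^2\le\kappa\int_Ww^2\lambda\,dE .$$

Integrating over time proves (14). For one component, take $k=1/s_H$. Then $\Gamma=p/s_H$, while $\lambda\ge sp$ gives $G\le s_W/p$.

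For sharpness, take $\lambda=sp$, with $s=g_{\rm U}+g_{\rm Th}$ in $W$, and $c=\int g\,dE$. The constraints imply $\int y\,dt=s_W$ and $\int yp\,dt=0$. By Cauchy–Schwarz, the window $W$ contributes at least $\int py^2dt/s_W$ to the variance. The allowed weight $y/s_W$ attains this value. Without the history one also needs $\int_Hws\,dE=-y$, which adds at least $\int py^2dt/s_H$. Minimizing over $y$ gives $V/V_{\rm hist}\ge1+s_W/s_H$. ∎

About 27% of reactor events typically fall in the geoneutrino window [8], so $\kappa\simeq0.37$. For one dominant component, doing without the power record thus raises the optimal error by at most a factor $\sqrt{1.37}\simeq1.17$. This holds for the U rate, the Th rate and every combination of them.

As an illustration, consider a counting analysis at fixed Th/U, with two periods of equal exposure and a tenfold drop in reactor power. The numbers are round values, not KamLAND data. Let the expected steady count in $W$ be $N_0$ per period, and the reactor counts $r_1=3N_0$ and $r_2=0.3N_0$. The time weights are $(\varphi_1,\varphi_2)=(-1/9,10/9)$, and the energy weights are $1$ in $W$ and $-\kappa$ in $H$.

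| Reactor input | Variance of the estimate of $N_0$ | Value |
|---|---|---|
| None | $\sum_j\varphi_j^2\,[N_0+(1+\kappa)r_j]$ | $1.81\,N_0$ |
| Exact history only | $\sum_j\varphi_j^2\,(N_0+r_j)$ | $1.65\,N_0$ |
| Exact absolute prediction | $\big[\sum_j(N_0+r_j)^{-1}\big]^{-1}$ | $0.98\,N_0$ |

The reactor-free error is about 4% larger than with an exact history, and 36% larger than with a perfect reactor prediction. It carries no reactor-model systematic error.

## 4 Future Prospects

The KamLAND sample is the natural first application, since it spans the shutdown of the Japanese reactors after 2011 [1]. Where the flux varies little, the time weights grow as the inverse of the modulation depth. A reactor model will then remain valuable, as we expect for JUNO.

Equation (10) is useful in that case too. Weights built from a collaboration's reactor model through (7) are exactly unbiased if either the spectra or the histories are correct. Comparing them with the standard likelihood would test the reactor input directly.

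Some limitations remain. Steady backgrounds, such as long-lived spent fuel, must be included in $b$ or given their own templates alongside $g$. Result 2 is asymptotic for a fixed background, and weak components may need large exposures to be resolved. Result 1 has no such restriction, but its constants are too large to compete with present error bars. We have not analyzed real or simulated events, and performance at current statistics remains to be studied.

## 5 Conclusions

The energy–time analysis proposed in [5] can be carried out without any reactor input. In particular: 1) The event list determines the U and Th rates precisely when conditions (a) and (b) hold. For an arbitrary background the error obeys (5), whose order is optimal. 2) For any finite number of components, the least asymptotic variance is given by (8) and is attained by (11), with no knowledge of their number, spectra or histories. 3) Supplying the histories reduces this variance by at most a factor $1+\kappa$.

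Of the two data releases requested in [5], the event tags are the essential one. Together with the exposure record, the detector response and the non-reactor backgrounds, they would allow an independent measurement of the geoneutrino signal.
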